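\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}

\title{A short proof of the capacity threshold for balanced routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calls arrive at random in a complete network on $n$ nodes, last for exponential times, and are each offered $d$ random two-link routes. Luczak and McDiarmid showed that, if each call takes its least loaded route, then the link capacity needed to avoid losses over a polynomial time interval is $\ln\ln n/\ln d+O(1)$.

We give a short, self-contained proof. The upper bound uses one moment estimate, applied at fixed times. The lower bound counts level crossings and needs only the inequalities of Jensen and Chebyshev. The proof also estimates the number of calls lost below the threshold, which corrects an exponent in the published statement. The same tools give the companion results on first-fit routing.
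\end{abstract}

\section{Introduction}

A circuit-switched network has little time in which to find a path for a new call. Schemes such as Dynamic Alternative Routing~\cite{gkk} inspect a few two-link paths and give up if these are busy. One can take the first usable path, or compare the paths and take the least loaded. The advantage of comparing is an instance of the ``power of two choices'' in load balancing~\cite{abku}.

For calls that never end, this advantage was studied by Luczak and Upfal~\cite{lu} and by Luczak, McDiarmid and Upfal~\cite{lmu}. Luczak and McDiarmid~\cite{lm} then found the capacities needed in a continuous-time model where calls come and go. The present paper gives a much shorter proof of their main theorem, on balanced routing. We also reprove their first-fit results, since this takes little extra work.

\subsection{The model}

Let $V=\{1,\ldots,n\}$. For each ordered pair of distinct nodes $v,w$ there is a \emph{link} $vw$ of capacity $D=D(n)$. Its \emph{load} is the number of calls using it, and it is \emph{saturated} when the load is $D$.

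For each unordered pair $\{u,v\}$, calls with ends $u$ and $v$ arrive in a Poisson process of rate $\lambda$. Such a call picks nodes $w_1,\ldots,w_d$ independently and uniformly from $V\setminus\{u,v\}$. Its $i$th \emph{route} consists of the links $uw_i$ and $vw_i$, and is available if neither is saturated. A routed call holds its two links for an exponential time of mean 1. Arrivals, picks and durations are all independent.

A \emph{general dynamic alternative routing} (GDAR) algorithm puts each call on one of its available routes. If there is none, the call is \emph{lost}. The decision may depend on the current state, on the ends and picks of the call, and on independent coin tosses. The \emph{first-fit} algorithm FDAR takes the first available route. The \emph{balanced} algorithm BDAR takes an available route on which the larger of the two loads is least, with any rule for ties.

The \emph{load vector} $X_t$ records the number of calls on each route at time $t$. It is a finite Markov chain which can reach the empty state from every state, so it has a unique stationary distribution $\pi$. We say that $X_0$ is \emph{dominated by} $\pi$ if it can be coupled with a vector $X'$ of law $\pi$ so that $X_0\le X'$ in every coordinate. (This is the form in which stochastic domination is used in~\cite{lm}.) Put $t_0=0$ if $X_0$ is dominated by $\pi$, and $t_0=5\ln n$ otherwise.

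Throughout, $\lambda>0$, $K>0$ and the positive integer $d$ are fixed, and $n\to\infty$. We write a.a.s.\ for ``with probability tending to 1''. Given $t_1\ge0$, let $F$ be the number of calls lost during the interval
\[
I=[t_1,t_1+n^K].
\]
All estimates are uniform in $t_1$ and in the initial distribution.

\subsection{The results}

We begin with first-fit routing, for comparison.

\begin{theorem}\label{thm:fdar}
Let $D\sim\alpha\ln n/\ln\ln n$ for a constant $\alpha>0$, and let $\sigma=\max\{2-d\alpha,\,3-d-\alpha\}$.
\begin{enumerate}
\item[(a)] For any GDAR algorithm and any $t_1\ge t_0$, we have $\E F\le n^{K+\sigma+o(1)}$.
\item[(b)] For FDAR and any $t_1\ge0$, we have $\E F\ge n^{K+\sigma-o(1)}$.
\end{enumerate}
\end{theorem}

In the language of~\cite{lm}, $\alpha$ is therefore $K$-good if $K+\sigma<0$ and $K$-bad if $K+\sigma>0$. The first term in the maximum is the larger for $\alpha\le1$, the second is the larger for $\alpha\ge1$, and $\sigma<0$ exactly when $\alpha>2/d$. So this contains Theorems 1.1 and 1.2 of~\cite{lm}.

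The main theorem concerns balanced routing.

\begin{theorem}\label{thm:bdar}
Let $d\ge2$. There are positive constants $c=c(\lambda,d,K)$, $C=C(\lambda,d)$ and $\eta=\eta(\lambda,d)$ with the following properties.
\begin{enumerate}
\item[(a)] If $D\ge\ln\ln n/\ln d+c$, then for BDAR and any $t_1\ge t_0$ we have $\E F=O(1/n)$.
\item[(b)] If $D\le\ln\ln n/\ln d-c$, then for any GDAR algorithm and any $t_1\ge0$, a.a.s.
\[
F\ge n^{K+2}\exp(-Cd^D).
\]
\item[(c)] If $D\le\ln\ln n/\ln d$, then for BDAR and any $t_1\ge t_0$,
\[
\E F=O\bigl(n^{K+2}\exp(-\eta d^D)\bigr).
\]
\end{enumerate}
\end{theorem}

Part (a) gives Theorem 1.3(a) of~\cite{lm}, with the burn-in constant $\kappa$ there equal to 5. Part (b) gives Theorem 1.3(b) of~\cite{lm}, subject to one necessary correction, which we now explain.

Write $D=\ln\ln n/\ln d-g$, so that the bound in (b) is $n^{K+2-Cd^{-g}}$. For each $\varepsilon>0$, a large enough constant gap $g$ thus forces $n^{K+2-\varepsilon}$ losses, and if $g\to\infty$ there are $n^{K+2-o(1)}$ losses. The statement printed in~\cite{lm} asserts $n^{K+2-o(1)}$ losses already for a constant gap, although the proof there chooses the gap after fixing $\varepsilon$. That literal statement is false: if $g\ge0$ is bounded, then (c) and Markov's inequality show that BDAR a.a.s.\ loses at most $n^{K+2-\Omega(1)}$ calls. What is proved in~\cite{lm} is the version with $\varepsilon$, and (b) implies it. By (c), the bound in (b) is best possible apart from the value of $C$.

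Several of our ingredients come from earlier work. The upper bound is a layered induction, a method due to Azar, Broder, Karlin and Upfal~\cite{abku}. Anagnostopoulos, Kontoyiannis and Upfal~\cite{aku} adapted it to networks, comparing the calls in each layer with an infinite-server queue. They showed that capacity $(1+o(1))\ln\ln n/\ln d$ suffices for a given call in equilibrium, and their argument is the closest to our Section~\ref{sec:upper}. The lower bound uses the idea of a balance equation. Such equations were combined with rapid mixing and concentration of measure in~\cite{lm05} for balls and bins, and in~\cite{bl} for a routing model of fixed capacity. Lemma~\ref{lem:rates} is a variant of Lemma 3.1 of~\cite{lm}, and Section~\ref{sec:fdar} follows the outline of the first-fit proofs in that paper. No result from these papers is assumed.

\subsection{Some notation}

Let $N=n(n-1)$ be the number of links, and let $X_t(vw)$ be the load of $vw$ at time $t$. We call $vw$ a link \emph{at} $v$ and \emph{via} $w$. Calls present at time 0 are \emph{initial}. A fair coin designates one end of each later call as its \emph{first} end, so calls for each of the $N$ ordered pairs $(v,u)$ arrive at rate $\lambda/2$.

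Let $p_t(h)$ be the proportion of all links that have load exactly $h$ at time $t$. Let $q_t(v,u;h)$ be the proportion of the $n-2$ nodes $w\notin\{u,v\}$ with $X_t(vw)=h$. We always take $n$ to be sufficiently large.

\subsection{Overview of the proofs}

Section~\ref{sec:prelim} contains the moment estimate, and Section~\ref{sec:sat} has two short lemmas on the network. Theorem~\ref{thm:fdar} is proved in Section~\ref{sec:fdar} and Theorem~\ref{thm:bdar} in Section~\ref{sec:bdar}. These two sections are independent of each other.

The proof of the main theorem in~\cite{lm} has two layered inductions, one for each bound. In each layer a quantity is shown to reach a target, and then to stay near it for the whole interval. This requires several lemmas on biased random walks, a lemma for passing from instants to intervals, and Talagrand's inequality. We avoid all of these, for the following reasons.

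In the upper bound we work only with fixed times. Doing so multiplies the error probability by $O(n^2)$ in each layer. This is harmless, since there are $O(\ln\ln n)$ layers and the errors are of size $\exp(-n^{\Omega(1)})$. A start dominated by $\pi$ needs no further estimates, because it can be produced by removing calls from a network that has already been running.

In the lower bound we do not control individual nodes or individual times. Suppose that all $d$ links offered to a call at its first end have load $h$. Then either some link rises from $h$ to $h+1$, or the call is lost. We need not know which, since losses are what we want to count. Convexity then gives an inequality for averages over all links and all of $I$, and we use it at just one level $h$.

\section{Preliminary results}\label{sec:prelim}

We use one standard fact about counting processes; see, for example,~\cite{bremaud}. Suppose that $M$ counts the jumps during $I$ of a counting process with bounded intensity, and that $\Lambda$ is the integral of the intensity over $I$. Then
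\begin{equation}\label{eq:comp}
\E M=\E\Lambda\qquad\text{and}\qquad \E(M-\Lambda)^2=\E\Lambda .
\end{equation}
Since $X_{t-}=X_t$ for almost every $t$, we do not distinguish the two in intensities. By conditioning, we may treat $X_0$ as deterministic whenever we consider an arbitrary start.

\subsection{Dominated starting states}\label{sec:cut}

By a \emph{cut} we mean the removal, at one fixed time, of some of the calls in progress, chosen using the load vector and independent randomness.

Suppose that $X_0$ is dominated by $\pi$. Start the network in equilibrium, and at time $5\ln n$ make a cut which leaves a load vector with the law of $X_0$. The coupling in the definition of domination provides such a cut. Durations are memoryless, so from then on we see a copy of $(X_t)_{t\ge0}$.

Hence, in proving upper bounds on $\E F$, \emph{we may assume that $t_1\ge5\ln n$, provided that we allow an arbitrary start and a cut}. We allow a cut everywhere except in the two lower bound proofs.

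\subsection{Marked calls}

The following bound is the usual one for an infinite-server queue.

\begin{lemma}\label{lem:mark}
Mark at most $m$ initial calls. Mark some later calls as they arrive, using only the past and their ends and picks. Suppose that marked calls arrive with intensity at most $\nu(s)$ at time $s$, where $\nu$ is bounded and deterministic, and put
\[
\mu(t)=me^{-t}+\int_0^t\nu(s)e^{s-t}\,ds .
\]
Then, for each integer $k\ge1$, the probability that at least $k$ marked calls are in progress at time $t$ is at most
\[
\mu(t)^k/k!\le(e\mu(t)/k)^k .
\]
In particular it is at most $2^{-k}$ if $k\ge6\mu(t)$.
\end{lemma}

\begin{proof}
Give every call a duration, even if it is lost or cut. Let $Z_t$ count the marked calls that have arrived by time $t$ and whose durations have not expired. This is at least the number in progress. Put $f_k(t)=\E(Z_t)_k$, where $(z)_k=z(z-1)\cdots(z-k+1)$ and $(z)_0=1$.

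When $Z_t=z$, a marked arrival raises $(Z_t)_k$ by $k(z)_{k-1}$. Expiries occur at rate $z$, and each lowers it by $k(z-1)_{k-1}$. So, almost everywhere,
\[
f_k'\le k\nu f_{k-1}-kf_k .
\]
The functions $\mu^k$ satisfy these relations with equality, and $f_k(0)\le\mu(0)^k$. If $f_{k-1}\le\mu^{k-1}$, it follows that $e^{kt}(f_k-\mu^k)$ is nonincreasing, and so $f_k\le\mu^k$. By induction this holds for all $k$. Finally, $\pr(Z_t\ge k)\le f_k(t)/k!$.
\end{proof}

\section{Saturated links and failure probability}\label{sec:sat}

The lemmas in this section hold for every GDAR algorithm. Say that a call with first end $v$ has \emph{type} $h$ if, when it arrives, the links $vw_1,\ldots,vw_d$ all have load exactly $h$. Such calls arrive with intensity
\[
a_t(h)=\frac\lambda2\sum_{(v,u)}q_t(v,u;h)^d .
\]
Let $\ell_t$ be the intensity of lost calls, so that $\E F=\int_I\E\ell_t\,dt$.

\begin{lemma}\label{lem:rates}
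The mean of $q_t(v,u;h)$ over the $N$ ordered pairs $(v,u)$ is $p_t(h)$. Moreover,
\[
a_t(h)\ge\tfrac12\lambda N\,p_t(h)^d\qquad\text{and}\qquad a_t(D)\le\ell_t\le2^da_t(D).
\]
\end{lemma}

\begin{proof}
A link $vw$ of load $h$ contributes $1/(n-2)$ to $q_t(v,u;h)$ for each of $n-2$ nodes $u$. This gives the mean, and Jensen's inequality gives the bound on $a_t(h)$. Every call of type $D$ is lost. On the other hand, a call for $(v,u)$ is lost with probability at most $(x+y)^d\le2^{d-1}(x^d+y^d)$, where $x=q_t(v,u;D)$ and $y=q_t(u,v;D)$. Now sum over $(v,u)$.
\end{proof}

\begin{lemma}\label{lem:sat}
Let $t\ge\ln n$. The probability that $k$ given links at a node $v$ are all saturated at time $t$ is at most $(e/n+ed\lambda/D)^{kD}$.
\end{lemma}

\begin{proof}
Mark the initial calls on these links, and each later call that picks a route through one of them. A given link is picked at rate at most $(n-2)\lambda\cdot d/(n-2)=d\lambda$, so $\mu(t)\le kD/n+kd\lambda$. No call uses two links at $v$, so the event requires $kD$ marked calls in progress. Apply Lemma~\ref{lem:mark}.
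\end{proof}

\section{Proof of Theorem~\ref{thm:fdar}}\label{sec:fdar}

In this section $D\ln D\sim\alpha\ln n$, so $(b/D)^D=n^{-\alpha+o(1)}$ for each constant $b>0$.

\subsection{Upper bound}

Let $t\ge5\ln n$, and let $S$ be the number of saturated links at $v$ at time $t$. Then $S^d$ counts the $d$-tuples of such links. There are $O(n^k)$ $d$-tuples of links at $v$ with exactly $k$ distinct entries, so Lemma~\ref{lem:sat} gives
\[
\E S^d\le\sum_{k=1}^dn^{k(1-\alpha)+o(1)}=n^{o(1)}\max\{n^{1-\alpha},n^{d(1-\alpha)}\}.
\]
Since $q_t(v,u;D)\le S/(n-2)$, Lemma~\ref{lem:rates} yields $\E\ell_t\le n^{\sigma+o(1)}$. Integrating over $I$ proves (a).

\subsection{Lower bound}

Fix a link $vw$ and let $t\ge\ln n$. Mark the initial calls routed via $w$ and the later calls that pick $w$. Then $\mu(t)\le D+d\lambda n$. If more than $(n-2)/2$ links via $w$ are saturated, then at least $(n-2)D/4$ marked calls are in progress. As $D\to\infty$, Lemma~\ref{lem:mark} shows that this has probability at most $2^{-n}$.

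Outside this event, at least half of the nodes $u\notin\{v,w\}$ have $uw$ unsaturated. If $vw$ is also unsaturated, FDAR routes via $w$ every call between $v$ and such a node $u$ which has $w_1=w$. These calls arrive at rate at least $\lambda/2$.

Put $g_h(t)=\pr(X_t(vw)\ge h)$ and $b=D+\lambda$. For $1\le h\le D$ and $t\ge\ln n$, we obtain
\[
g_h'\ge\tfrac12\lambda(g_{h-1}-g_h-2^{-n})-Dg_h\ge\tfrac12\lambda(g_{h-1}-2^{-n})-bg_h .
\]
Let $\beta=\lambda/(8b)$, so that $\beta^D=n^{-\alpha+o(1)}\ge2^{1-n}$. We claim that $g_h(t)\ge\beta^h$ for $0\le h\le D$ and $t\ge\ln n+h$. This is clear for $h=0$. If it holds for $h-1$, then $g_h'+bg_h\ge\lambda\beta^{h-1}/4$ on $[t-1,t]$, and hence
\[
g_h(t)\ge\tfrac14\lambda\beta^{h-1}(1-e^{-b})/b\ge\beta^h .
\]

Thus $p:=\E p_t(D)\ge n^{-\alpha-o(1)}$ for $t\ge2\ln n$. Each value $q=q_t(v,u;D)$ is a multiple of $1/(n-2)$, so $q^d\ge qn^{1-d}$. By Lemma~\ref{lem:rates} and Jensen's inequality,
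\[
\E\ell_t\ge\tfrac12\lambda N\max\{p^d,\,pn^{1-d}\}\ge n^{\sigma-o(1)} .
\]
This holds on all of $I$ except a part of length at most $2\ln n$, which proves (b).

\section{Proof of Theorem~\ref{thm:bdar}}\label{sec:bdar}

Each of the two subsections requires $c$ to exceed some constant, and we take $c$ large enough for both.

\subsection{Upper bound}\label{sec:upper}

Here we use BDAR and prove (a) and (c). By Section~\ref{sec:cut} we may take $t_1\ge5\ln n$. If $D>n$, then by Lemma~\ref{lem:sat} the probability that some link is saturated at a given time in $I$ is at most $n^22^{-n}$, and (a) follows. So assume that $D\le n$.

Say that a call is \emph{$h$-blocked} if, when it arrives, each of its $d$ routes contains a link of load at least $h$. The one property of BDAR that we need is that \emph{a call placed on a link which already has load at least $h$ is $h$-blocked}.

Let $Q_t(h)$ be the maximum, over pairs $\{u,v\}$, of the probability that a call with these ends would be $h$-blocked in the state $X_t$. Let
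\[
Y_t(h)=\max_v\sum_{w\ne v}\bigl(X_t(vw)-h\bigr)^+ .
\]
For $i\ge1$, at most $Y_t(h)/i$ links at any node have load at least $h+i$. Hence, for $n\ge6$,
\begin{equation}\label{eq:QY}
Q_t(h+i)\le\left(\frac{2Y_t(h)}{i(n-2)}\right)^d\le\left(\frac{3Y_t(h)}{in}\right)^d .
\end{equation}
The next lemma goes in the other direction, from $Q$ to $Y$. Put $B=1+2\lambda$.

\begin{lemma}\label{lem:step}
Let $h\ge0$, $s\ge\ln n$ and $0<\rho\le1$. Suppose that $\pr(Q_r(h)>\rho)\le\delta$ for every $r\ge s$. Then, for $t\ge s+\ln(1/\rho)$ and each integer $k\ge1$,
\[
\pr(Y_t(h)\ge k)\le n\,\frac{(B\rho n)^k}{k!}+\lambda n^2\delta .
\]
\end{lemma}

\begin{proof}
Say that a call is \emph{unlucky} if it arrives at a time $r\ge s$ with $Q_{r-}(h)>\rho$. The expected number of unlucky calls in progress at time $t$ is at most $\int_s^t\lambda n^2\delta e^{r-t}\,dr\le\lambda n^2\delta$.

Fix a node $v$. Among the calls with an end at $v$, mark the initial calls, those that arrive before time $s$, and those later ones that are $h$-blocked but not unlucky. In Lemma~\ref{lem:mark} we may take $m=n^2$, with $\nu=\lambda n$ before time $s$ and $\nu=\lambda n\rho$ afterwards. So
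\[
\mu(t)\le n^2e^{-t}+\lambda ne^{s-t}+\lambda n\rho\le B\rho n .
\]

Now list the calls on a link $vw$ at time $t$ in order of arrival, with the initial calls first. Each call after the first $h$ is either initial or found at least $h$ calls on the link, and in the latter case it is $h$-blocked. It is therefore marked or unlucky. So if no unlucky call is in progress, then $\sum_w(X_t(vw)-h)^+$ is at most the number of marked calls in progress. Apply Lemma~\ref{lem:mark} and sum over $v$.
\end{proof}

Put $A=18B$. Take $k=\lceil6B\rho n\rceil$ in the lemma, and note that $Y_t(h)<k$ implies $3Y_t(h)/n\le A\rho$. By~\eqref{eq:QY}, under the hypotheses of the lemma,
\begin{equation}\label{eq:step}
\pr\bigl(Q_t(h+i)>(A\rho/i)^d\bigr)\le n2^{-\rho n}+\lambda n^2\delta\qquad\text{for } t\ge s+\ln(1/\rho).
\end{equation}

We now iterate this. Let $J=\lceil\ln\ln n/\ln d\rceil$ and $h_0=\lceil5A^3\rceil$. For $0\le j\le J$, put
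\[
\theta_j=\tfrac32d^{\,j-J},\qquad\rho_j=A^{-2}n^{-\theta_j},\qquad s_0=\ln n,\qquad s_{j+1}=s_j+\ln(1/\rho_j).
\]
Since $d^J\ge\ln n$, we have $\rho_0\ge A^{-2}e^{-3/2}\ge(A/h_0)^d$. Also $\rho_{j+1}\ge(A\rho_j)^d$ for $j<J$.

The hypothesis of Lemma~\ref{lem:step} holds trivially with $h=0$, $s=s_0$, $\rho=1$ and $\delta=0$. Apply~\eqref{eq:step} first to these values with $i=h_0$, and then repeatedly with $i=1$. This gives
\begin{equation}\label{eq:layers}
\pr\bigl(Q_t(h_0+j)>\rho_j\bigr)\le\delta_j\qquad\text{for } t\ge s_j\text{ and } 0\le j\le J,
\end{equation}
where $\delta_0=n2^{-n}$ and $\delta_{j+1}=n2^{-\rho_jn}+\lambda n^2\delta_j$. For $j<J$ we have $\theta_j\le3/4$, and so $\rho_jn\ge n^{1/4}/A^2$. Hence, for all $j\le J$,
\[
\delta_j\le n^{O(J)}2^{-n^{1/4}/A^2}\le\exp(-n^{1/5}).
\]
Further, $\sum_j\theta_j\le3$, so $s_{J+1}\le4\ln n+O(J)\le5\ln n\le t_1$.

To prove (a), apply Lemma~\ref{lem:step} once more, with $h=h_0+J$, $s=s_J$, $\rho=\rho_J$ and $k=\lceil2K+8\rceil$. As $B\rho_Jn\le n^{-1/2}$, for each $t\in I$ we get
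\[
\pr\bigl(Y_t(h_0+J)\ge k\bigr)\le n^{1-k/2}+\lambda n^2\delta_J=O(n^{-K-3}).
\]
If $c\ge h_0+k+1$, then $D\ge h_0+J+k$, so no link is saturated unless this event occurs. Thus $\E\ell_t=O(n^{-K-1})$, and $\E F=O(1/n)$.

To prove (c), let $\eta=d^{-h_0-1}$. If $D\le h_0$, the claim follows from $\E F\le\lambda n^{K+2}$. Otherwise put $j=D-h_0\le J$. A lost call is $D$-blocked, so~\eqref{eq:layers} gives $\E\ell_t\le\lambda n^2(\rho_j+\delta_j)$ for $t\in I$. Since $d^J\le d\ln n$ we have $\theta_j\ln n\ge\eta d^D$, and since $d^D\le\ln n$ we have $\delta_j\le1/n\le\exp(-\eta d^D)$. Hence $\rho_j+\delta_j\le2\exp(-\eta d^D)$, and (c) follows.

\subsection{Lower bound}\label{sec:lower}

Here we prove (b), for any GDAR algorithm and any start. Put $T=n^K$, and let
\[
P_h=\frac1T\int_Ip_t(h)\,dt .
\]
These random variables satisfy $P_0+\cdots+P_D=1$ and $P_{D+1}=0$.

\begin{lemma}\label{lem:balance}
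A.a.s., for every $h=0,1,\ldots,D$,
\[
\frac F{NT}\ge\frac\lambda2P_h^d-2(h+1)P_{h+1}-\frac4{\sqrt T}.
\]
\end{lemma}

\begin{proof}
Let $U_h$ be the number of calls of type $h$ that arrive during $I$. Let $W_h$ be the number of calls that end during $I$ while using a link of load $h+1$.

A call of type $h$ is either lost or raises some link from $h$ to $h+1$. On each link, the number of such rises exceeds the number of falls from $h+1$ to $h$ by at most one. Every fall is caused by a call counted in $W_h$, and each such call causes at most two. Therefore
\begin{equation}\label{eq:cross}
U_h\le F+2W_h+N .
\end{equation}

By Lemma~\ref{lem:rates} and Jensen's inequality in $t$, the integrated intensity of $U_h$ is at least $\frac12\lambda NTP_h^d$. The intensity of $W_h$ is at most $(h+1)Np_t(h+1)$, so its integral is at most $(h+1)NTP_{h+1}$. Both integrals are always $O((D+1)NT)$. By~\eqref{eq:comp} and Chebyshev's inequality, with probability $1-O((D+1)^2/N)=1-o(1)$, all of the $2(D+1)$ counts $U_h,W_h$ are within $N\sqrt T$ of their integrated intensities. Substituting in~\eqref{eq:cross} gives
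\[
\tfrac12\lambda NTP_h^d-N\sqrt T\le F+2(h+1)NTP_{h+1}+2N\sqrt T+N,
\]
and the lemma follows.
\end{proof}

It remains to choose $h$. Let $\gamma=\min\{1/3,\lambda/8\}$, and define
\[
\beta_0=\gamma,\qquad\beta_{h+1}=\gamma^{h+1}\beta_h^d .
\]
Then $\beta_h$ is $\gamma$ raised to the power $d^h(1+\sum_{i=1}^hid^{-i})$, and this power lies between $h+1$ and $3d^h$. In particular $\sum_h\beta_h\le1/2$, so $P_h\ge\beta_h$ for some $h\le D$. Take the largest such $h$. Then $P_{h+1}<\beta_{h+1}$, even if $h=D$, and so
\[
2(h+1)P_{h+1}\le2(h+1)\gamma^{h+1}\beta_h^d\le2\gamma\beta_h^d,
\qquad\text{while}\qquad\tfrac12\lambda P_h^d\ge4\gamma\beta_h^d .
\]
Put $C=4d\ln(1/\gamma)$ and $\xi=\exp(-Cd^D)=\gamma^{4d^{D+1}}$. By Lemma~\ref{lem:balance}, a.a.s.
\[
\frac F{NT}\ge2\gamma\beta_h^d-\frac4{\sqrt T}\ge2\xi-4n^{-K/2}.
\]
Choose $c$ so that $Cd^{-c}\le K/3$. Then $\xi\ge n^{-K/3}$, so the right side is at least $3\xi/2$ for large $n$. Since $N\ge2n^2/3$, we conclude that a.a.s.\ $F\ge n^{K+2}\xi$. This proves (b), and completes the proof of Theorem~\ref{thm:bdar}.

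\section{Concluding remarks}

Section~\ref{sec:lower} never uses the rule that a call must be accepted when it has an available route. It needs only that each call is either lost or put on one of the routes it picked. So Theorem~\ref{thm:bdar}(b) also holds for algorithms with admission control, such as those that refuse calls in order to keep capacity in reserve.

Parts (b) and (c) show that, below the threshold, the fraction of calls lost by BDAR is $\exp(-\Theta(d^D))$ once $D$ is large, and that no other way of choosing among the $d$ routes improves the order of this exponent. We have not tried to bring the constants $C$ and $\eta$ together.

\begin{thebibliography}{9}

\bibitem{aku}
A. Anagnostopoulos, I. Kontoyiannis and E. Upfal (2005).
Steady state analysis of balanced-allocation routing.
\emph{Random Structures Algorithms} \textbf{26}, 446--467.

\bibitem{abku}
Y. Azar, A. Z. Broder, A. R. Karlin and E. Upfal (1999).
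Balanced allocations.
\emph{SIAM J. Comput.} \textbf{29}, 180--200.

\bibitem{bremaud}
P. Br\'emaud (1981).
\emph{Point Processes and Queues: Martingale Dynamics}. Springer, New York.

\bibitem{bl}
G. Brightwell and M. J. Luczak (2013).
A fixed-point approximation for a routing model in equilibrium.
arXiv:1306.5002.

\bibitem{gkk}
R. J. Gibbens, F. P. Kelly and P. B. Key (1995).
Dynamic alternative routing.
In \emph{Routing in Communications Networks} (M. Steenstrup, ed.). Prentice Hall.

\bibitem{lm05}
M. J. Luczak and C. McDiarmid (2005).
On the power of two choices: balls and bins in continuous time.
\emph{Ann. Appl. Probab.} \textbf{15}, 1733--1764.

\bibitem{lm}
M. J. Luczak and C. McDiarmid (2015).
Balanced routing of random calls.
\emph{Ann. Appl. Probab.} \textbf{25}, 1279--1324. arXiv:0801.1260.

\bibitem{lmu}
M. J. Luczak, C. McDiarmid and E. Upfal (2003).
On-line routing of random calls in networks.
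\emph{Probab. Theory Related Fields} \textbf{125}, 457--482.

\bibitem{lu}
M. J. Luczak and E. Upfal (1999).
Reducing network congestion and blocking probability through balanced allocation.
In \emph{Proc. 40th IEEE Symposium on Foundations of Computer Science}, 587--595.

\end{thebibliography}

\end{document}
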